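\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hilb}{Hilb}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Regularity of seminormal simplicial affine semigroup rings]{A short proof of the regularity bounds for seminormal simplicial affine semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

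\begin{abstract}
Nitsche proved that the Castelnuovo-Mumford regularity of a homogeneous seminormal simplicial affine semigroup ring is smaller than its dimension and satisfies the Eisenbud-Goto inequality. We give a short, self-contained proof of this theorem. Both bounds are read off from the Taylor resolution of the ring over its monomial Noether normalization.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a polynomial ring $R=K[x_1,\ldots,x_n]$ with the standard grading, and write $R_+$ for the ideal generated by the variables. For a finitely generated graded $R$-module $M$, the \emph{Castelnuovo-Mumford regularity} is the number
\[
\reg M:=\max\{i+r\mid H^i_{R_+}(M)_r\neq0\}.
\]
It controls the degrees of the syzygies of $M$, and one would like to estimate it by invariants that are easier to compute. For a homogeneous ideal $I$, two such invariants are the degree $\deg R/I$ and the codimension $\codim R/I:=\dim_K[R/I]_1-\dim R/I$. Much of the work on this problem goes back to the following statement.

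\begin{conjecture}[Eisenbud-Goto \cite{EG}]\label{conj}
Over an algebraically closed field, every homogeneous prime ideal $I\subset R$ satisfies
\[
\reg R/I\leq\deg R/I-\codim R/I.
\]
\end{conjecture}

The inequality is true for Cohen-Macaulay rings (see \cite{EG}), for curves by Gruson, Lazarsfeld, and Peskine \cite{GLP}, and for smooth surfaces in characteristic zero by Lazarsfeld \cite{La}. McCullough and Peeva \cite{MP} showed that it fails in general. For toric ideals it appears to be still undecided; see \cite{CH} for a recent account.

Let $B\neq0$ be an \emph{affine semigroup}, that is, a finitely generated submonoid of some $\mathbb Z^m$. We write $G(B)$ for the group generated by $B$, and $K[B]$ for the semigroup ring, with basis $\{t^b\mid b\in B\}$. The semigroup is \emph{homogeneous} if there is a homomorphism $\deg\colon G(B)\to\mathbb Z$ which takes the value $1$ on a set of generators of $B$. This set is then the Hilbert basis $\hilb(B)$. The regularity of $K[B]$ is taken over the polynomial ring $R$ with one variable for each element of $\hilb(B)$. Finally, $B$ is \emph{simplicial} if the real cone which it spans is generated by linearly independent vectors.

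For homogeneous affine semigroup rings, Peeva and Sturmfels \cite{PS} proved the inequality of Conjecture~\ref{conj} in codimension two. In the simplicial case it was obtained by Herzog and Hibi \cite{HH} for isolated singularities, and in further cases by Hoa and St\"uckrad \cite{HS}, by Nitsche \cite{N2}, and by Garc\'ia-Marco, Gimenez, and Gonz\'alez-S\'anchez \cite{GGG}. The subject of this note is Nitsche's theorem \cite{N1} on seminormal semigroups (see Definition~\ref{def:sn}).

\begin{main}[Theorem~\ref{thm:dim}, Theorem~\ref{thm:eg}]
For every field $K$ and every homogeneous, simplicial, seminormal affine semigroup $B$ we have
\[
\reg K[B]\leq\min\{\dim K[B]-1,\ \deg K[B]-\codim K[B]\}.
\]
\end{main}

The first bound is closely related to the vanishing theorem of Bruns, Li, and R\"omer for local cohomology \cite[Theorem~4.3]{BLR}. For the second bound, the only earlier proof known to us is the one in \cite{N1}. It splits $K[B]$ into monomial ideals and estimates their regularity by a theorem of Hoa and Trung \cite{HT}, which involves the height. It then produces enough residue classes by an induction that carries five conditions and has two cases, according to how the supports of the generators meet. The induction step rests on a second induction \cite[Lemma~2.10]{N1}.

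Two changes shorten this considerably. First, we use Taylor's resolution \cite{Ta} in place of the theorem of Hoa and Trung. Each additional generator then raises the homological degree by one, whatever its support is, so heights and the case distinction disappear. Second, we follow only one new coordinate of each generator. Two of the summands of the generator are positive in this coordinate, and we put one of them first and the other last. This replaces the second induction.

The framework is taken from earlier work. Passing to the monomial Noether normalization and its residue classes is due to Hoa and St\"uckrad \cite{HS}. Counting classes by partial sums, one generator at a time, and recognizing new classes by a non-integral coordinate, are ideas of Nitsche \cite{N1}. The way in which seminormality enters is due to Li \cite{Li}. We prove everything that we need from these sources, and quote only standard facts on regularity and degree.

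Section~\ref{sec:basics} contains the resolution and the lemma on partial sums, both valid without seminormality. The two bounds are proved in Section~\ref{sec:sn}. General background on affine semigroups can be found in \cite{BG}.

\section{Basics}\label{sec:basics}

From now on $B$ is homogeneous and simplicial. Choose elements $e_1,\ldots,e_d$ of $\hilb(B)$, one on each extreme ray of the cone, and let $a_1,\ldots,a_c$ be the remaining elements of $\hilb(B)$. Then $\dim K[B]=d$ and $\codim K[B]=c$. We take $e_1,\ldots,e_d$ as the standard basis of $G(B)\otimes\mathbb Q=\mathbb Q^d$, and write $x_{[j]}$ for the $j$-th coordinate of $x$. Thus $B\subseteq\mathbb Q_{\geq0}^d$, and $\deg x$ is the sum of the coordinates of $x$. Since the $a_i$ have degree $1$ and are not unit vectors,
\begin{equation}\label{eq:ai}
0,a_1,\ldots,a_c\in[0,1)^d.
\end{equation}
We fix an integer $\alpha\geq1$ with $\alpha G(B)\subseteq\mathbb Z^d$. Vectors are compared coordinatewise. We call $x,y\in G(B)$ \emph{equivalent}, and write $x\sim y$, if $x-y\in\mathbb Z^d$. Let $f$ be the number of equivalence classes which meet $B$.

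Let $A:=\mathbb N^d$ be the submonoid of $B$ generated by $e_1,\ldots,e_d$, and put
\[
B_A:=\{x\in B\mid x-a\notin B\text{ for all }a\in A\setminus\{0\}\}.
\]
Then $B=B_A+A$, and $0$ is the only element of $B_A$ equivalent to $0$. The set $B_A$ is finite because $\alpha a_i\in A$ for all $i$. Hence $K[B]$ is a finite module over the standard graded polynomial ring $T:=K[A]$. It is the direct sum of $f$ torsion-free submodules of rank one, each spanned by the monomials of one class, and therefore
\begin{equation}\label{eq:deg}
\deg K[B]=f.
\end{equation}

We use two standard facts on regularity. The regularity of $K[B]$ is the same over $R$ and over $T$, because both $H^i_{R_+}(K[B])$ and $H^i_{T_+}(K[B])$ agree with $H^i_{K[B]_+}(K[B])$ as graded vector spaces \cite[Theorem~13.1.6]{BS}. Moreover, if a finitely generated graded $T$-module $M$ has a graded free resolution $F_\bullet$, minimal or not, in which each $F_p$ is generated in degrees at most $r+p$, then $\reg M\leq r$ \cite{EG}.

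\begin{definition}
Let $\cU$ be the collection of all non-empty subsets of $B_A$ which lie in a single equivalence class. For $U\in\cU$, let $m_U$ be the coordinatewise maximum of the elements of $U$.
\end{definition}

For every $u\in U$ we have $m_U-u\in A$. In particular $m_U\in B$, and $\deg m_U$ is an integer. The next proposition is the bound given by Taylor's resolution \cite{Ta}; we include the usual proof of exactness, as in \cite{BPS}.

\begin{proposition}\label{prop:taylor}
We have $\reg K[B]\leq\max\{\deg m_U-\#U+1\mid U\in\cU\}$.
\end{proposition}

\begin{proof}
Fix a total order on $B_A$. Let $F_p$ be the free $T$-module with a basis element $[U]$ of multidegree $m_U$ for each $U\in\cU$ with $\#U=p+1$. Map $F_0$ to $K[B]$ by $[\{u\}]\mapsto t^u$. For $p\geq1$ and $U=\{u_0,\ldots,u_p\}$, listed in the chosen order, set
\[
\partial[U]:=\sum_{k=0}^p(-1)^k\,t^{\,m_U-m_{U\setminus\{u_k\}}}\,[U\setminus\{u_k\}].
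\]
Let $z\in G(B)$ and $V:=\{u\in B_A\mid z-u\in A\}$, so that $V\neq\emptyset$ if and only if $z\in B$. The component of $F_p$ of multidegree $z$ has the $K$-basis $t^{z-m_U}[U]$, where $U\subseteq V$ and $\#U=p+1$. So in multidegree $z$ the sequence $F_\bullet\to K[B]\to0$ is either zero or the augmented chain complex of the full simplex on $V$. In both cases it is exact. Hence $F_\bullet$ is a graded free resolution of $K[B]$ over $T$, and the bound follows.
\end{proof}

To compare these numbers with $f-c$, we count classes other than the obvious ones.

\begin{definition}
For $x\in B$, let $N(x)$ be the set of those equivalence classes which contain an element $y\in B$ with $y\leq x$, but contain none of $0,a_1,\ldots,a_c$.
\end{definition}

Clearly $N(x)\subseteq N(x')$ if $x\leq x'$. By \eqref{eq:ai} the elements $0,a_1,\ldots,a_c$ are pairwise inequivalent, so
\begin{equation}\label{eq:N}
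\#N(x)\leq f-c-1.
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemma~2.4, Proposition~2.7]{N1}}]\label{lem:sums}
Let $u=b_1+\dots+b_n\in B_A$ with $b_1,\ldots,b_n\in\hilb(B)$, and put $s_k:=b_1+\dots+b_k$. Then every $b_k$ is one of $a_1,\ldots,a_c$, and $s_2,\ldots,s_n$ represent distinct classes in $N(u)$. In particular, $\#N(u)\geq\deg u-1$.
\end{lemma}

\begin{proof}
Since $u-b_k\in B$, we have $b_k\notin A$. Let $2\leq k\leq n$, and suppose that $s_k\sim y$, where $y$ is one of $0,a_1,\ldots,a_c,s_2,\ldots,s_{k-1}$. Then $y\leq s_k$; this is clear if $y$ is a partial sum, and follows from \eqref{eq:ai} otherwise. As $\deg y<k$, the element $a:=s_k-y$ lies in $A\setminus\{0\}$. But $u-a=y+b_{k+1}+\dots+b_n\in B$, contrary to $u\in B_A$.
\end{proof}

\section{The seminormal case}\label{sec:sn}

\begin{definition}\label{def:sn}
The semigroup $B$ is \emph{seminormal} if it contains every $z\in G(B)$ for which $2z\in B$ and $3z\in B$.
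\end{definition}

This hypothesis is used only through the following half of Li's criterion.

\begin{lemma}[{\cite[Theorem~4.1.1]{Li}}]\label{lem:cube}
If $B$ is seminormal, then $B_A\subseteq[0,1]^d$.
\end{lemma}

\begin{proof}
Let $x\in B$ with $x_{[j]}>1$. We show that $z:=x-e_j$ lies in $B$, so that $x\notin B_A$. The vector $\alpha z$ lies in $A$ and has a positive $j$-th coordinate. Hence $\alpha z$ and $(\alpha+1)z=x+(\alpha z-e_j)$ belong to $B$, and so do all sufficiently large multiples of $z$. If $z\notin B$, let $n\geq1$ be maximal with $nz\notin B$. Then $2nz,3nz\in B$, which contradicts seminormality.
\end{proof}

\begin{theorem}\label{thm:dim}
If $B$ is seminormal, then $\reg K[B]\leq\dim K[B]-1$.
\end{theorem}

\begin{proof}
Let $U\in\cU$. By Lemma~\ref{lem:cube} we have $m_U\in[0,1]^d$. Moreover $m_U\neq(1,\ldots,1)$, since $m_U\sim0$ forces $U=\{0\}$. So the integer $\deg m_U$ is at most $d-1$, and Proposition~\ref{prop:taylor} applies.
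\end{proof}

The Eisenbud-Goto inequality comes from the following count.

\begin{proposition}\label{prop:count}
If $U\in\cU$ is contained in $[0,1]^d$, then $\#N(m_U)\geq\deg m_U-\#U$.
\end{proposition}

\begin{proof}
We use induction on $\#U$; the case $\#U=1$ is Lemma~\ref{lem:sums}. Let $\#U\geq2$, choose $u\in U$, and put $x:=m_{U\setminus\{u\}}$ and $n:=\deg u$. If $u\leq x$, then $m_U=x$ and we are done by induction. Otherwise $u_{[j]}>x_{[j]}$ for some $j$. These two numbers lie in $[0,1]$ and differ by an integer, so $u_{[j]}=1$ and $x_{[j]}=0$.

Write $u=b_1+\dots+b_n$ as in Lemma~\ref{lem:sums}. By \eqref{eq:ai} each summand has $j$-th coordinate less than $1$, so at least two summands have a positive $j$-th coordinate. Order the summands so that $b_1$ and $b_n$ are two of these. Then the $j$-th coordinates of the partial sums $s_2,\ldots,s_{n-1}$ lie strictly between $0$ and $1$, whereas every $y\in B$ with $y\leq x$ has $y_{[j]}=0$. By Lemma~\ref{lem:sums}, these partial sums therefore represent $n-2$ distinct classes in $N(m_U)\setminus N(x)$, and so
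\begin{equation}\label{eq:gain}
\#N(m_U)\geq\#N(x)+n-2.
\end{equation}

Now let $w$ be the coordinatewise minimum of $x$ and $u$, so that $m_U=x+u-w$. We have $w\geq0$ and $w\sim u\not\sim0$. Hence $\deg w$ is a positive integer, and
\begin{equation}\label{eq:cost}
\deg m_U\leq\deg x+n-1.
\end{equation}
Combining \eqref{eq:gain}, the induction hypothesis, and \eqref{eq:cost}, we obtain
\[
\#N(m_U)\geq\deg x-(\#U-1)+n-2\geq\deg m_U-\#U.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:eg}
If $B$ is seminormal, then $\reg K[B]\leq\deg K[B]-\codim K[B]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cube}, Proposition~\ref{prop:count}, and \eqref{eq:N}, every $U\in\cU$ satisfies
\[
\deg m_U-\#U+1\leq\#N(m_U)+1\leq f-c.
\]
The assertion follows from Proposition~\ref{prop:taylor} and \eqref{eq:deg}.
\end{proof}

This completes the proof of the Main Result. We close with an illustration of the count and a remark on its scope.

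\begin{example}
Let $B\subset\mathbb Q^6$ be generated by $e_1,\ldots,e_6$ and the six vectors $a_{ij}:=\frac12(e_i+e_j)$ with $ij\in\{15,12,26,35,34,46\}$. The vectors
\[
x=a_{15}+a_{12}+a_{26}=(1,1,0,0,\tfrac12,\tfrac12),\qquad
u=a_{35}+a_{34}+a_{46}=(0,0,1,1,\tfrac12,\tfrac12)
\]
are equivalent elements of $B_A$. For $U=\{x,u\}$ we have $\deg m_U=5$, so Proposition~\ref{prop:count} asks for three classes. Lemma~\ref{lem:sums} gives those of $a_{15}+a_{12}$ and $x$. For the third one take $j=3$ and order the summands of $u$ as $a_{35},a_{46},a_{34}$. The partial sum $s_2=(0,0,\frac12,\frac12,\frac12,\frac12)$ has a non-integral third coordinate, so its class is new.
\end{example}

\begin{remark}
The resolution in Proposition~\ref{prop:taylor} is a direct sum of $f$ resolutions, one for each class, and our estimates for a set $U$ use only that $U\subseteq[0,1]^d$. Suppose that $B$ is not necessarily seminormal, but that one of the $f$ summands of $K[B]$ attains the regularity and has its generators from $B_A$ in $[0,1]^d$. Then both bounds still hold. Thus the proof also yields the refinements in \cite[Propositions~3.13 and~3.17]{N1}.
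\end{remark}

\end{document}
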